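\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Area}{Area}

\theoremstyle{plain}
\newtheorem{theoremL}{Theorem}
\renewcommand{\thetheoremL}{\Alph{theoremL}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Critical metrics without spectral assumptions]{Critical metrics of the volume and of the area of the boundary without spectral assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a compact manifold with boundary, consider the metrics whose scalar curvature and boundary mean curvature are two given constants. We prove that such a metric is a critical point of a linear combination of the volume and the boundary area if and only if it solves the corresponding V-static system. This holds in every dimension $n\geq2$ and for all values of the constants, including at static metrics, where the constraint set may be singular. It removes the eigenvalue hypotheses from a theorem of Cruz and Silva Santos. We do the same for the theorems of Miao--Tam and Corvino--Eichmair--Miao on metrics with fixed boundary metric. Finally, we show that a critical point of the boundary area among scalar flat metrics of given constant mean curvature is either Ricci flat or a saddle point.
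\end{abstract}

\maketitle

\section{Introduction}

A natural way to single out special metrics is to make the volume stationary while the scalar curvature is held fixed. P. Miao and L.-F. Tam \cite{MT} studied this problem with a fixed boundary metric, and J. Corvino, M. Eichmair and P. Miao \cite{CEM} related the resulting V-static equation to localized deformations of scalar curvature and volume. T. Cruz and A. Silva Santos \cite{CS} fixed the mean curvature of the boundary instead of its metric. In each of these works the critical points are characterized under the assumption that a first eigenvalue is positive. The purpose of this paper is to show that no assumption is needed.

Throughout, $M^n$ is a compact connected manifold with non empty, possibly disconnected, boundary $\Sigma$, and all metrics are smooth. We write $\nu$ for the outward unit normal, $\Pi_g(X,Y)=\langle\nabla_X\nu,Y\rangle$ for the second fundamental form and $H_g$ for its trace. Given $a,b,\kappa,\tau\in\mathbb R$, set
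$$\mathcal M_{a,b}=\{g;\ R_g=a\ \text{ and }\ H_g=b\},\qquad \mathcal F(g)=\kappa\Vol(M,g)+\tau\Area(\Sigma,g).$$
A \emph{curve} through $g$ is a family of metrics $g_t$, smooth on $(-\varepsilon,\varepsilon)\times M$, with $g_0=g$. Its \emph{velocity} is $g_0'$. We call $g$ a \emph{critical point} of a functional on a set of metrics if the derivative of the functional at $t=0$ vanishes along every curve through $g$ in that set. The system introduced in \cite{CS} is
\begin{equation}\label{system}
\left\{\begin{array}{rcll}
-(\Delta_gV)g+\Hess_gV-V\Ric_g&=&\kappa g&\text{in }M,\\[1mm]
\dfrac{\partial V}{\partial\nu}\,g-V\Pi_g&=&\tau g&\text{on }\Sigma.
\end{array}\right.
\end{equation}

\begin{theoremL}\label{A}
Let $n\geq2$ and let $a,b,\kappa,\tau\in\mathbb R$ be arbitrary. A metric $g\in\mathcal M_{a,b}$ is a critical point of $\mathcal F$ on $\mathcal M_{a,b}$ if and only if \eqref{system} has a solution $V\in C^\infty(M)$.
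\end{theoremL}

Theorem A of \cite{CS} treats the area on $\mathcal M_{0,c}$ and the volume on $\mathcal M_{c,0}$, assuming that a first Steklov, respectively Neumann, eigenvalue is positive. The first eigenfunctions are the constants, so both assumptions amount to $c<0$, and then $V$ is constant. In particular they exclude the Euclidean ball and the hemisphere.

Call $g$ \emph{static} if \eqref{system} has a nonzero solution for $\kappa=\tau=0$. At a metric which is not static, the map $g\mapsto(R_g,H_g)$ is a submersion, by the method of A. E. Fischer and J. E. Marsden \cite{FM} as adapted to boundaries in \cite{CV}, see also \cite{Sh}. There Theorem \ref{A} is the usual Lagrange multiplier rule; compare \cite[Chapter 4]{Be} for closed manifolds. The difficulty lies in the static metrics. At such a metric a solution of the linearized constraints need not be the velocity of a curve in $\mathcal M_{a,b}$, and $g$ could conceivably be critical for lack of curves. In dimensions $n\geq3$ we rule this out as follows.

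\begin{theoremL}\label{B}
Let $n\geq3$ and $g\in\mathcal M_{a,b}$. Unless $g$ is Ricci flat and a product near $\Sigma$, every smooth symmetric $2$-tensor $h$ with $DR_g(h)=0$ and $DH_g(h)=0$ is the sum of the velocities of two curves through $g$ in $\mathcal M_{a,b}$.
\end{theoremL}

The exception cannot be dropped (Remark \ref{torus}). For the exceptional metrics, and for surfaces, Theorem \ref{A} is proved by separate arguments.

The method also applies to the set $\mathcal M^a_\gamma$ of metrics with scalar curvature $a$ that induce a given metric $\gamma$ on $\Sigma$.

\begin{theoremL}\label{C}
Let $n\geq2$, $a,\kappa\in\mathbb R$ and $\varphi\in C^\infty(\Sigma)$. A metric $g\in\mathcal M^a_\gamma$ is a critical point of $g\mapsto\kappa\Vol(M,g)-\int_\Sigma\varphi H_g$ on $\mathcal M^a_\gamma$ if and only if the first equation of \eqref{system} has a solution $V\in C^\infty(M)$ with $V=\varphi$ on $\Sigma$.
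\end{theoremL}

When $n\geq3$ and the first Dirichlet eigenvalue of $-(n-1)\Delta_g-a$ is positive, this is \cite[Theorem 2.3]{CEM}, whose case $\kappa=1$, $\varphi=0$ is \cite[Theorem 5]{MT}.

Lastly we return to the area on $\mathcal M_{0,c}$. For $c<0$ its critical points are Ricci flat, since $V$ is constant. For $c>0$ the question is a boundary analogue of Besse's problem on the critical point equation \cite[Chapter 4]{Be}. We answer it for local extrema.

\begin{theoremL}\label{D}
Let $n\geq3$ and let $g$ be a critical point of the boundary area on $\mathcal M_{0,c}$. Then $c\neq0$ and $\Sigma$ is umbilical. If $g$ is not Ricci flat, the second derivative of the area takes both signs along curves through $g$ in $\mathcal M_{0,c}$. In particular, every local maximum or local minimum is Ricci flat with umbilical boundary.
\end{theoremL}

We do not know whether critical points that are not Ricci flat exist. Also, as in \cite{CS}, the mean curvature is the same constant on all components of $\Sigma$. This is used in Lemma \ref{positive}, and we make no claim for different constants.

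Several of our tools are classical. The second order obstruction at a static metric goes back to \cite{FM}, and J. M. Arms and J. E. Marsden \cite{AM} tested the analogous obstruction for the Einstein constraints on localized transverse traceless tensors. The integration of nondegenerate zeros of such an obstruction appears in \cite{FMM} and in control theory \cite[Chapter 20]{AS}. Displacing the boundary in order to gain a sign at second order is an idea of S. Brendle, F. C. Marques and A. Neves \cite{BMN}. For Theorems \ref{A}, \ref{B} and \ref{D} we displace it with speed equal to the potential itself.

\subsection*{Organization} Section \ref{preli} contains identities for potentials, the displacement of the boundary and some examples. In Section \ref{curves} we construct curves in $\mathcal M_{a,b}$. Theorems \ref{A}, \ref{B} and \ref{C} are proved in Section \ref{vari}, and Theorem \ref{D} in Section \ref{second}. A construction of oscillating tensors is deferred to the Appendix.

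\section{Static potentials and computations}\label{preli}

Fix $g\in\mathcal M_{a,b}$. Operators and integrals refer to $g$ unless indicated otherwise, and $V_\nu=\partial V/\partial\nu$. Put
$$k=\frac a{n(n-1)},\qquad\beta=\frac b{n-1},\qquad\mu=k+\beta^2,\qquad E=\Ric-(n-1)kg .$$
The tensor $E$ is trace free and divergence free.

Let $\mathcal S$ be the space of smooth symmetric $2$-tensors and let $\mathcal Y=C^\infty(M)\times C^\infty(\Sigma)$. Define $\Phi(\tilde g)=(R_{\tilde g},2H_{\tilde g})\in\mathcal Y$ and $L=D\Phi_g$. We pair functions with $\mathcal Y$ by
$$[V,(f_1,f_2)]=\int_MVf_1+\int_\Sigma Vf_2 .$$
Recall that $DR_g(h)=-\Delta\tr h+\Div\Div h-\langle h,\Ric\rangle$. The Green formula \cite[(2.1)]{CS}, which is valid at any metric, reads
\begin{equation}\label{green}
[V,Lh]=\int_M\langle A^*V,h\rangle+\int_\Sigma\langle B^*V,h|_{T\Sigma}\rangle,
\end{equation}
where $A^*V$ and $B^*V$ are the two left-hand sides of \eqref{system}. We set
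$$Z=\ker L\subset\mathcal S,\qquad K=\{V\in C^\infty(M);\ A^*V=0\text{ and }B^*V=0\}.$$

Suppose that $A^*V=0$. Taking the trace and substituting back, we get
\begin{equation}\label{hess}
\Delta V=-nkV,\qquad\Hess V=V(E-kg).
\end{equation}
Thus $(V,dV)$ solves a linear homogeneous ODE along every path in $M$. Hence $V$ and $dV$ have no common zero unless $V\equiv0$.

Let $\mathcal J=\Delta_S+|\Pi|^2+\Ric(\nu,\nu)$ be the Jacobi operator of a hypersurface $S$ with unit normal $\nu$. From $\Delta V=\Delta_SV+HV_\nu+\Hess V(\nu,\nu)$ and $A^*V(\nu,\nu)=0$ we obtain
\begin{equation}\label{jacobi}
\mathcal JV=|\Pi|^2V-HV_\nu\quad\text{on }S.
\end{equation}

\begin{lemma}\label{basic}
Let $V\in K\setminus\{0\}$.
\begin{enumerate}[(a)]
\item On $\Sigma$ we have $V_\nu=\beta V$ and $\Pi=\beta g$, and $V\neq0$ on a dense subset of $\Sigma$.
\item Either $V$ changes sign, or $V$ has no zeros. In the latter case $K=\mathbb RV$.
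\end{enumerate}
\end{lemma}

\begin{proof}
The trace of $B^*V=0$ is $V_\nu=\beta V$. So $V|_\Sigma$ and its differential have no common zero. This gives the density, and then $V(\Pi-\beta g)=0$ gives (a). It also shows that a nonnegative element of $K$ with a zero, in the interior or on $\Sigma$, vanishes identically. This proves the alternative in (b). If $V>0$ and $U\in K$, the same fact shows that $U-(\min U/V)V\equiv0$.
\end{proof}

For the next identities assume that, for some constant $\tau$,
\begin{equation}\label{hyp}
A^*V=0\ \text{ in }M,\qquad\Pi=\beta g\ \text{ and }\ V_\nu=\beta V+\tau\ \text{ on }\Sigma .
\end{equation}
Define $W=|\nabla V|^2+kV^2$ on $M$ and $Y=V^2E(\nu,\nu)-W$ on $\Sigma$. By \eqref{jacobi},
\begin{equation}\label{bdry}
\Delta_\Sigma V+(n-1)\mu V+VE(\nu,\nu)=-b\tau\quad\text{on }\Sigma.
\end{equation}
By \eqref{hess} we have $\nabla W=2VE(\nabla V)$. If also $A^*F=0$, then $\Div(E(\nabla F))=F|E|^2$, and therefore
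$$\Div\big(V^2E(\nabla F)-W\nabla F\big)=F\big(V^2|E|^2+nkW\big).$$
The Codazzi equation gives $E(\nu,X)=0$ for $X$ tangent to $\Sigma$. Integrating, we find
\begin{equation}\label{ident}
\int_\Sigma V_\nu E(\nu,\nu)=\int_MV|E|^2,\qquad\int_\Sigma F_\nu Y=\int_MF\big(V^2|E|^2+nkW\big).
\end{equation}

The following lemma is essentially known, see H. Sheng and K.-W. Zhao \cite{SZ} for connected $\Sigma$ and V. Medvedev \cite[Section 3]{Me}. We include the short proof.

\begin{lemma}\label{positive}
Suppose that $K$ contains a positive function $V$. If $k=0$, then $V$ is constant, $\Ric=0$ and $\Pi=0$. If $k<0$, then $\beta>0$ and $\mu<0$.
\end{lemma}

\begin{proof}
Integrating $\Delta V=-nkV$ gives $\beta\int_\Sigma V=-nk\int_MV$. If $k=0$, then $\beta=0$, so $V$ is harmonic with $V_\nu=0$, and the claim follows.

If $k<0$, then $\beta>0$. By \eqref{bdry} and \eqref{ident},
$$\int_MV|E|^2=-(n-1)\beta\mu\int_\Sigma V,$$
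so $\mu\leq0$. Suppose $\mu=0$. Then $E=0$, so $W$ is constant, and $V$ is locally constant on $\Sigma$ by \eqref{bdry}. Hence $W=\mu V^2=0$ on $\Sigma$, and $W\equiv0$. But $V_\nu>0$, so $V$ has an interior minimum, where $W=kV^2<0$. This is a contradiction.
\end{proof}

We now displace the boundary with normal speed $V$.

\begin{lemma}\label{move}
Assume \eqref{hyp}. There is a curve $g_t$ through $g$ with $R_{g_t}=a+O(t^3)$ whose mean curvature and boundary area satisfy, at $t=0$,
\begin{gather*}
H'=b\tau,\qquad H''=b(Y+2\tau^2),\\
\Area'=b\int_\Sigma V,\qquad\Area''=b\int_\Sigma V(\tau+V_\nu+bV).
\end{gather*}
\end{lemma}

\begin{proof}
Extend $g$ and $V$ smoothly to an open manifold $\hat M\supset M$. Then $R-a$ and $A^*V$ vanish to infinite order at the points of $M$. Let $\Sigma_t$ be the normal graph over $\Sigma$ of the function $tV+\frac{t^2}2VV_\nu$. The normal speed of $\Sigma_t$ is $V|_{\Sigma_t}+O(t^2)$. Choose a smooth family of embeddings $\psi_t:M\to\hat M$, starting at the inclusion, such that $\psi_t(\Sigma)=\Sigma_t$ and $\partial_t\psi_t$ is normal to $\Sigma_t$ along $\Sigma$. Set $g_t=\psi_t^*g$.

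The claim on $R_{g_t}$ is clear. By the first variation formulas and \eqref{jacobi},
$$\partial_tH=HV_\nu-|\Pi|^2V+O(t^2),\qquad\partial_t\Area=\int_{\Sigma_t}HV+O(t^2),$$
where all quantities refer to $\Sigma_t$. At $t=0$ this gives $H'$ and $\Area'$. Also at $t=0$, we have $V'=VV_\nu$ and, by umbilicity, $(|\Pi|^2)'=2\beta H'$. Since the covariant derivative of $\nu$ in $t$ is $-\nabla^\Sigma V$,
$$(V_\nu)'=V\Hess V(\nu,\nu)-|\nabla^\Sigma V|^2=Y+V_\nu^2 .$$
Using $V_\nu-\beta V=\tau$ we obtain
$$H''=b\big(\tau V_\nu+Y+V_\nu^2-2\beta\tau V-\beta VV_\nu\big)=b(Y+2\tau^2).$$
Finally, $\Area''=\int_\Sigma(H'V+bVV_\nu+b^2V^2)$.
\end{proof}

\subsection{Some examples}

\begin{example}
The unit ball of $\mathbb R^n$ is static, with $K$ the space of linear functions. The function $V=-\frac\kappa{2(n-1)}(1+|x|^2)-\tau$ solves \eqref{system}, so the ball is critical for every $\kappa$ and $\tau$.
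\end{example}

\begin{example}
Let $n\geq3$ and $\omega=\sqrt{n-2}$. The cylinder $[0,T]\times\mathbb S^{n-1}$ lies in $\mathcal M_{(n-1)(n-2),0}$. The solutions of $A^*V=0$ are the functions $V(r)$ on $[0,T]$ with $V''=-\omega^2V$. The cylinder is static exactly when $\omega T\in\pi\mathbb Z$. For $(\kappa,\tau)=(0,1)$ the boundary condition is $V'(T)=-V'(0)=1$. By Theorem \ref{A}, the cylinder is therefore critical for the area exactly when $\omega T\notin2\pi\mathbb Z$. So a static metric may or may not be critical.
\end{example}

\section{Curves of metrics of prescribed curvature}\label{curves}

We begin with the linear theory. For a space $N$ of functions, $N^\perp\subset\mathcal Y$ denotes its annihilator under $[\cdot,\cdot]$. We give $\mathcal Y$ the norm of $C^{0,1/2}(M)\times C^{1,1/2}(\Sigma)$. In conformal directions $L$ is the Robin operator
$$Pu=L(ug)=\big(-(n-1)\Delta u-au,\ (n-1)u_\nu-bu\big)=(\tr A^*u,\tr B^*u).$$
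It is elliptic and satisfies $[V,Pu]=[u,PV]$. By the Fredholm alternative and Schauder theory \cite[Chapter 6]{GT}, its kernel $N$ is finite dimensional and its range is $N^\perp$. Note that $K\subset N$.

\begin{lemma}\label{linear}
\begin{enumerate}[(a)]
\item We have $L(\mathcal S)=K^\perp$. There is a constant $C$ such that each $y\in K^\perp$ equals $Lr$ for some $r\in\mathcal S$ with $\|r\|_{C^2}\leq C\|y\|$.
\item Let $T$ and $T'$ be smooth symmetric $2$-tensors on $M$ and $\Sigma$. The functional $\ell(h)=\int_M\langle T,h\rangle+\int_\Sigma\langle T',h|_{T\Sigma}\rangle$ vanishes on $Z$ if and only if $A^*V=T$ and $B^*V=T'$ for some $V\in C^\infty(M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The space $L(\mathcal S)$ contains $N^\perp$. By \eqref{green}, its image in $\mathcal Y/N^\perp=N^*$ has annihilator $K$. Hence $L(\mathcal S)=K^\perp$. Let $\mathcal U$ be the $L^2(M)$-orthogonal complement of $N$ in $C^\infty(M)$. We can choose a finite dimensional space $\mathcal D\subset\mathcal S$ such that
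\begin{equation}\label{iso}
\mathcal U\times\mathcal D\to K^\perp,\qquad(u,f)\mapsto y=L(ug+f),
\end{equation}
is bijective. Here $f$ depends only on the image of $y$ in $N^*$, and $u$ is then controlled by the Schauder estimate. This proves (a).

In (b), sufficiency is immediate from \eqref{green}. Suppose $\ell|_Z=0$. For $u\in N$ we have $ug\in Z$, so $[u,(\tr T,\tr T')]=0$. Thus $PV_0=(\tr T,\tr T')$ for some $V_0$. The functional $\ell(h)-[V_0,Lh]$ vanishes on $Z$ and on all tensors $ug$. It is therefore a linear function of the image of $Lh$ in $N^*$, that is, it equals $[V_1,Lh]$ for some $V_1\in N$. By \eqref{green}, $V=V_0+V_1$ is a solution.
\end{proof}

The second order obstruction is the symmetric bilinear map
$$Q:Z\times Z\to K^*,\qquad Q(h,w)(V)=[V,D^2\Phi_g(h,w)].$$
Since $L(\mathcal S)=K^\perp$, every curve $g_t$ through $g$ with velocity $h\in Z$ satisfies
\begin{equation}\label{Qcurve}
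Q(h,h)(V)=\frac{d^2}{dt^2}\Big|_{t=0}[V,\Phi(g_t)]\qquad\text{for }V\in K.
\end{equation}
We call $h\in Z$ a \emph{regular zero} if $Q(h,h)=0$ and $Q(h,\cdot):Z\to K^*$ is onto. If $K=0$, every element of $Z$ is a regular zero.

\begin{lemma}\label{integrate}
Every regular zero $h$ is the velocity of a curve through $g$ in $\mathcal M_{a,b}$.
\end{lemma}

\begin{proof}
Choose a finite dimensional space $Z_1\subset Z$ containing $h$ with $Q(h,Z_1)=K^*$. Choose a complement $\mathcal C$ of $K^\perp$ in $\mathcal Y$, and identify $\mathcal C$ with $K^*$ by the pairing. For $z\in Z_1$ consider the equation
\begin{equation}\label{LS}
\Phi\big(e^u(g+z+f)\big)-\Phi(g)-y=0.
\end{equation}
The unknowns are $u\in C^{2,1/2}(M)$ orthogonal to $N$, $f\in\mathcal D$ and $y\in\mathcal C$. The left-hand side is a smooth map into $C^{0,1/2}(M)\times C^{1,1/2}(\Sigma)$. By \eqref{iso} and Schauder theory, its derivative in $(u,f,y)$ at the origin is invertible. The implicit function theorem gives a solution $(u,f,y)(z)$ for small $z$. Since $Lz=0$, this solution and its first derivative vanish at $z=0$.

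Equation \eqref{LS} is a semilinear elliptic problem of Robin type for $u$ with smooth data, so $u(z)$ is smooth. The derivative in $(u,f,y)$ remains invertible for small $z$, and by elliptic regularity it is then invertible in all higher H\"older spaces. The implicit function theorem in those spaces shows that $G(z)=e^{u(z)}(g+z+f(z))$ is smooth jointly in $z$ and the point of $M$.

We have $DG_0(z)=z$ and $\Phi(G(z))=\Phi(g)+y(z)$. By \eqref{Qcurve}, the map $(t,z)\mapsto2t^{-2}y(tz)$ extends smoothly to $t=0$ with value $Q(z,z)$. At $(0,h)$ it vanishes, and its $z$-derivative $2Q(h,\cdot)$ is onto. Hence there is a smooth path $z(t)$ with $z(0)=h$ and $y(tz(t))=0$. The required curve is $G(tz(t))$.
\end{proof}

The next lemma is proved in the Appendix.

\begin{lemma}\label{osc}
Let $n\geq3$ and let $p_1,\dots,p_m$ be distinct interior points of $M$. There are sequences $w_1^i,\dots,w_m^i\in Z$, tending uniformly to zero as $i\to\infty$, such that for all $F\in C^\infty(M)$ and $h\in\mathcal S$,
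$$[F,D^2\Phi_g(w_j^i,w_l^i)]\to-\delta_{jl}F(p_j),\qquad[F,D^2\Phi_g(w_j^i,h)]\to0 .$$
\end{lemma}

Write $e_p(F)=-F(p)$, and suppose that every nonzero element of $K$ changes sign. By compactness of the unit sphere of $K$, there are distinct interior points $p_1,\dots,p_m$ such that each nonzero element of $K$ is negative at one of them. By the Farkas lemma, the convex cone generated by the $e_{p_j}|_K$ is all of $K^*$. Applying this to $\xi-\sum_je_{p_j}|_K$, we conclude that
\begin{equation}\label{span}
\text{every }\xi\in K^*\text{ equals }\textstyle\sum_jy_je_{p_j}|_K\text{ with all }y_j>0 .
\end{equation}
This property persists if more points are added.

\begin{proposition}\label{sum}
In each of the following cases, every $h\in Z$ is a sum of two regular zeros.
\begin{enumerate}[(a)]
\item $n\geq3$ and every nonzero element of $K$ changes sign.
\item $\dim K=1$ and the real quadratic form $Q$ takes both signs on $Z$.
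\end{enumerate}
\end{proposition}

\begin{proof}
(a) Take points as in \eqref{span} and tensors $w_j^i$ as in Lemma \ref{osc}. Fix a finite dimensional subspace of $Z$ that $Q(h,\cdot)$ maps bijectively onto $Q(h,Z)$. Since $Q(h,w_j^i)\to0$, we can subtract from the $w_j^i$ elements of this subspace tending to zero so that $Q(h,w_j^i)=0$. The limits in Lemma \ref{osc} are unchanged.

For $x\in\mathbb R^m$ let $w^i(x)=\sum_jx_jw_j^i$. The quadratic maps $q_i(x)=Q(w^i(x),w^i(x))$ converge coefficientwise to $q(x)=\sum_jx_j^2e_{p_j}|_K$. By \eqref{span}, $q$ takes the value $-Q(h,h)$ at a point with positive coordinates, and $q$ is a submersion there. Apply the implicit function theorem with the coefficients as parameters. For large $i$ we get a point $x$ at which $q_i$ is a submersion and $q_i(x)=-Q(h,h)$. Put $w=w^i(x)$. Then $Q(h\pm w,h\pm w)=0$, and the elements $Q(h\pm w,w_j^i)=\pm Q(w,w_j^i)$ span $K^*$. So $\frac12(h+w)$ and $\frac12(h-w)$ are regular zeros.

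(b) Here a regular zero is a null vector outside the radical of $Q$. As $Q$ is indefinite, there are null vectors $z_1,z_2$ with $Q(z_1,z_2)=1$. Suppose first that $Q(h,z_j)\neq0$ for some $j$, and let $s=Q(h,h)/(2Q(h,z_j))$. Then $h-sz_j$ is a regular zero. We write $h=(h-sz_j)+sz_j$ if $s\neq0$, and $h=\frac h2+\frac h2$ if $s=0$. If instead $Q(h,z_1)=Q(h,z_2)=0$, put $w=z_1-\frac12Q(h,h)z_2$. Then $\frac12(h\pm w)$ are regular zeros.
\end{proof}

\section{Variational characterization and proof of Theorems \ref{A}, \ref{B} and \ref{C}}\label{vari}

When $K$ contains a positive function, Lemma \ref{osc} produces only one sign of $Q$. The other sign comes from the boundary.

\begin{proposition}\label{other}
Let $n\geq3$ and suppose that $K$ contains a positive function $V$. Then either $Q(z,z)(V)>0$ for some $z\in Z$, or $g$ is Ricci flat and a product near $\Sigma$.
\end{proposition}

\begin{proof}
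Let $g_t$ be the curve of Lemma \ref{move}, where now $\tau=0$, and let $h$ be its velocity. Then $h\in Z$, and \eqref{Qcurve} gives
$$Q(h,h)(V)=2b\int_\Sigma VY .$$
If $k>0$, we use $bV=(n-1)V_\nu$ and \eqref{ident} to get
$$Q(h,h)(V)=2(n-1)\int_MV\big(V^2|E|^2+nkW\big)>0 .$$
If $k<0$, then $b>0$ and $\mu<0$ by Lemma \ref{positive}. On $\Sigma$ we have $W=|\nabla^\Sigma V|^2+\mu V^2$. By \eqref{bdry} and an integration by parts,
$$Q(h,h)(V)=2b\int_\Sigma\big(V|\nabla^\Sigma V|^2-n\mu V^3\big)>0 .$$

Now let $k=0$. By Lemma \ref{positive} we have $\Ric=0$ and $\Pi=0$, and we may take $V=1$. In this case $Q(h,h)=0$, so we look at mixed terms. Let $\mathcal E(\tilde g)=\int_MR_{\tilde g}+2\int_\Sigma H_{\tilde g}$, with the measures of $\tilde g$. Since $\Phi(g)=0$, the Hessian $D^2\mathcal E_g$ agrees with $Q(\cdot,\cdot)(1)$ on $Z\times Z$. By \eqref{green},
$$D\mathcal E_{\tilde g}(w)=-\int_M\langle\Ric-\tfrac12R\tilde g,w\rangle-\int_\Sigma\langle\Pi-H\tilde g,w|_{T\Sigma}\rangle,$$
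where everything refers to $\tilde g$. The hypersurfaces $\Sigma_t$ of Lemma \ref{move} are now parallel to $\Sigma$. Along $g_t$ we have $\Ric=O(t^2)$ and $H=O(t^2)$. The Riccati and Gauss equations give
$$\Pi=-t\Rm(\cdot,\nu,\nu,\cdot)+O(t^2)=t\Ric_\Sigma+O(t^2).$$
Differentiating $D\mathcal E_{g_t}(w)$ at $t=0$, we obtain
$$Q(h,w)(1)=-\int_\Sigma\langle\Ric_\Sigma,w|_{T\Sigma}\rangle\qquad\text{for }w\in Z .$$
Choose $w_0\in\mathcal S$ with $w_0|_{T\Sigma}=-\Ric_\Sigma$. Here $N=K=\mathbb R$, so $Lw_0\in N^\perp$, and $w=w_0+ug\in Z$ for some $u$. Since $\Ric_\Sigma$ is trace free, $Q(h,w)(1)=\int_\Sigma|\Ric_\Sigma|^2$. If this is positive, then $z=w+sh$ has $Q(z,z)(1)>0$ for large $s$.

It remains to consider $\Ric_\Sigma=0$. Write $g=dr^2+\gamma_r$, $-\varepsilon<r\leq0$, near $\Sigma$. Then $\gamma_0'=0$, and $\Ric=0$ gives
$$\gamma_r''=2\Ric_{\gamma_r}+\gamma_r'\gamma_r^{-1}\gamma_r'-\tfrac12\tr(\gamma_r^{-1}\gamma_r')\gamma_r' .$$
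If $\gamma_r=\gamma_0+O(r^j)$ with $j\geq2$, the right-hand side is $O(r^j)$, so $\gamma_r=\gamma_0+O(r^{j+2})$. Hence $\gamma_r-\gamma_0$ vanishes to infinite order. Attaching the product $[0,1)\times\Sigma$ to $M$ therefore yields a smooth Ricci flat manifold. Einstein metrics are real analytic in harmonic coordinates \cite{DK}. So $|\Rm(\cdot,\partial_r,\partial_r,\cdot)|^2$ is analytic along each geodesic $r\mapsto(r,x)$. It vanishes for $r\geq0$, hence for all $r>-\varepsilon$. By the Riccati equation, $\gamma_r=\gamma_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
By Lemma \ref{integrate}, it suffices to show that Proposition \ref{sum} applies. If its case (a) fails, Lemma \ref{basic} gives $K=\mathbb RV$ with $V>0$. Then the form $Q(\cdot,\cdot)(V)$ takes a negative value by Lemma \ref{osc} and a positive value by Proposition \ref{other}. So case (b) holds.
\end{proof}

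\begin{remark}\label{torus}
On $[0,1]\times\mathbb T^{n-1}$, $n\geq3$, every metric in $\mathcal M_{0,0}$ is Ricci flat. Otherwise $K=0$, and by \eqref{iso} and the inverse function theorem there would be a metric with $R>0$ and $H>0$. Doubling would then give a metric of positive scalar curvature on $\mathbb T^n$, which is impossible \cite{GL}. At the standard flat metric, $h=\cos(2\pi x_1)(dr^2-dx_2^2)$ lies in $Z$ and has nonzero linearized Ricci tensor. So $h$ is not a sum of velocities of curves in $\mathcal M_{0,0}$.
\end{remark}

\subsection{Proof of Theorem \ref{A}}

We have $2D\mathcal F_g(h)=\kappa\int_M\tr h+\tau\int_\Sigma\tr(h|_{T\Sigma})$. By Lemma \ref{linear}(b), system \eqref{system} is solvable if and only if $D\mathcal F_g$ vanishes on $Z$. Velocities of curves in $\mathcal M_{a,b}$ lie in $Z$, so solvability implies criticality.

Conversely, let $g$ be critical. Suppose first that $g$ is Ricci flat and equals $dr^2+\gamma_0$ on a collar of $\Sigma$. Let $\chi(r)\geq0$ be a nonzero function supported in the interior of the collar. The curve $g+t\chi(r)dr^2$ lies in $\mathcal M_{0,0}$, fixes the area, and changes the volume to first order. Hence $\kappa=0$. The curve $(1+t)g$ then gives $\tau=0$, so $V=0$ is a solution.

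For all other metrics in dimension $n\geq3$, Theorem \ref{B} shows that $D\mathcal F_g|_Z=0$. In any dimension, Lemma \ref{integrate} shows the same if $K=0$.

We are left with $n=2$ and $K\neq0$. Now $E=0$, the Gauss curvature is $k$, and $\beta=b$. Dots will denote derivatives in arc length along $\Sigma$. By \eqref{bdry}, each $U\in K$ satisfies
\begin{equation}\label{ode}
\mathcal JU=\ddot U+\mu U=0\quad\text{on }\Sigma .
\end{equation}
By Lemma \ref{basic}(a), this forces $\mu\geq0$. There are three cases.

\medskip
\noindent\emph{Case 1: $\mu=0$.} A nonzero $U\in K$ is locally constant on $\Sigma$. The function $|\nabla U|^2+kU^2$ is constant on $M$ because $E=0$, and it equals $\dot U^2+\mu U^2=0$ on $\Sigma$. A zero of $U$ would thus be a zero of $dU$, so $U$ has no zeros. Since $k=-b^2\leq0$, Lemma \ref{positive} gives $k=b=0$. So $g$ is flat with geodesic boundary, hence a product near $\Sigma$. This case was treated above.

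\medskip
\noindent\emph{Case 2: $\mu>0$ and $k=0$.} Here $b\neq0$, and $\int_M|\nabla U|^2=b\int_\Sigma U^2$ for $U\in K$ shows that $b>0$. By the Gauss--Bonnet theorem $M$ is a disc, so there is an isometric immersion $x:M\to\mathbb R^2$. It maps $\Sigma$ into a circle of radius $1/b$. After a translation, $dx(\nu)=bx$ on $\Sigma$. Then $V=-\frac\kappa2(|x|^2+b^{-2})-\frac\tau b$ solves \eqref{system}.

\medskip
\noindent\emph{Case 3: $\mu>0$ and $k\neq0$.} Linearizing the Gauss--Bonnet formula gives $k\,D\Vol_g+b\,D\Area_g=0$ on $Z$. So on $Z$ the functional $D\mathcal F_g$ is a multiple of the variation of the length of $\Sigma$. Suppose that $D\mathcal F_g(h)\neq0$ for some $h\in Z$. Then some component $\Gamma$ of $\Sigma$ has $\delta(h)\neq0$, where $\delta$ is the first variation of the length of $\Gamma$.

For $U\in K$ choose a vector field $X$, depending linearly on $U$, which equals $U\nu$ on $\Gamma$ and vanishes near the other components. Put $h_U=\mathcal L_Xg$. At any metric $\tilde g$, diffeomorphism invariance and the first variation of the mean curvature give
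\begin{equation}\label{cov}
D\Phi_{\tilde g}(\mathcal L_X\tilde g)=\Big(X(R_{\tilde g}),\ 2X^\top(H_{\tilde g})-2\mathcal J_{\tilde g}\big(\tilde g(X,\nu_{\tilde g})\big)\Big).
\end{equation}
Together with \eqref{ode}, this shows that $h_U\in Z$. By \eqref{ode} again, $\delta(h_U)=b\int_\Gamma U=0$, and so $D\mathcal F_g(h_U)=0$.

Take $\tilde g=g+tw$ with $w\in Z$. Then $R_{\tilde g}-a$ and $H_{\tilde g}-b$ are $O(t^2)$. The length element of $\Gamma$ is multiplied by $1+t\zeta+O(t^2)$ for some function $\zeta$ with $\int_\Gamma\zeta=\delta(w)$. Hence
$$\mathcal J_{\tilde g}f=\mathcal Jf-t(2\zeta\ddot f+\dot\zeta\dot f)+O(t^2).$$
Differentiating \eqref{cov} in $t$ we get, for some function $\eta$ on $\Gamma$,
$$D^2\Phi_g(h_U,w)+L(\mathcal L_Xw)=\big(0,\ 4\zeta\ddot U+2\dot\zeta\dot U-2\mathcal J\eta\big),$$
where the second entry is zero outside $\Gamma$. Pair this with $V\in K$, integrate by parts and use \eqref{ode}. The result is
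$$Q(h_U,w)(V)=-2\int_\Gamma\zeta\,(\dot U\dot V+\mu UV).$$
By \eqref{ode}, the function $I(U,V)=\dot U\dot V+\mu UV$ is constant on $\Gamma$. By Lemma \ref{basic}(a) it defines an inner product on $K$. Thus
$$Q(h_U,w)=-2\delta(w)\,I(U,\cdot).$$
In particular $Q(h_U,h_U)=0$, and $U\mapsto Q(h,h_U)$ is an isomorphism from $K$ to $K^*$. Choose $U$ with $2Q(h,h_U)=-Q(h,h)$, and put $z=h+h_U$. Then $Q(z,z)=0$ and $Q(z,h_V)=Q(h,h_V)$ for all $V\in K$. So $z$ is a regular zero with $D\mathcal F_g(z)\neq0$. By Lemma \ref{integrate} this contradicts criticality. Hence $D\mathcal F_g|_Z=0$, and the proof is complete. \qed

\subsection{Proof of Theorem \ref{C}}

Let $g\in\mathcal M^a_\gamma$. In Section \ref{curves}, replace $\mathcal S$ by the tensors with $h|_{T\Sigma}=0$, replace $\Phi$ by $R$ and $\mathcal Y$ by $C^\infty(M)$, and require conformal factors and multipliers to vanish on $\Sigma$. Then $P$ is the self-adjoint Dirichlet problem for $-(n-1)\Delta-a$, and
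$$Z=\{h;\ h|_{T\Sigma}=0,\ DR_g(h)=0\},\qquad K=\{U;\ U|_\Sigma=0,\ A^*U=0\}.$$
For such tensors and multipliers, \eqref{green} has no boundary terms. The metrics in \eqref{LS} induce $\gamma$ on $\Sigma$. The tensors of the Appendix are compactly supported in the interior before they are corrected by Lemma \ref{linear}(a). So all the results of Section \ref{curves} hold with the same proofs. In particular, Lemma \ref{linear}(b) now says that $\int_M\langle T,h\rangle$ vanishes on $Z$ if and only if $T=A^*V_1$ for some $V_1$ vanishing on $\Sigma$.

Extend $\varphi$ smoothly to $M$. By \eqref{green}, the derivative of our functional in a direction $h\in Z$ is $\frac12\int_M\langle\kappa g-A^*\varphi,h\rangle$. It therefore vanishes on $Z$ exactly when the required function $V=\varphi+V_1$ exists. It remains to show that the velocities of curves in $\mathcal M^a_\gamma$ span $Z$. If $K=0$, this is Lemma \ref{integrate}.

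Let $0\neq U\in K$. As $U$ and $dU$ have no common zero, $U_\nu$ vanishes nowhere. This holds for every nonzero element of $K$, so $\dim K=1$. By \eqref{hess} we have $k>0$, and $\Hess U=0$ along $\Sigma$. Hence $\Pi=0$ and $U_\nu$ is locally constant. Fix a component $\Gamma$ of $\Sigma$ and normalize $U_\nu=-1$ on $\Gamma$. Then $U$ is positive at some interior point.

Given $\eta\in C^\infty(\Gamma)$, let $X$ equal $\eta\nu$ on $\Gamma$ and vanish near the other components. Since $\Pi=0$, the tensor $h=\mathcal L_Xg$ lies in $Z$. Differentiating the first entry of \eqref{cov} in the direction $h$ gives $D^2R_g(h,h)=-DR_g(\mathcal L_Xh)$. Applying \eqref{green} to $\mathcal L_Xh$, we find
$$Q(h,h)(U)=\int_\Gamma\tr\big((\mathcal L_X\mathcal L_Xg)|_{T\Gamma}\big)=2\int_\Gamma\big(|\nabla^\Gamma\eta|^2-\Ric(\nu,\nu)\eta^2\big).$$
For the last equality, note that $h|_{T\Gamma}=0$, so the middle term is twice the second variation of the area of the totally geodesic hypersurface $\Gamma$ along $X$.

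The right-hand side is positive for rapidly oscillating $\eta$. A negative value of the form is given by Lemma \ref{osc} if $n\geq3$, and by $\eta=1$ if $n=2$, where $\Ric(\nu,\nu)=k>0$. Proposition \ref{sum}(b) and Lemma \ref{integrate} finish the proof. \qed

\section{Second variation and proof of Theorem \ref{D}}\label{second}

We return to $\mathcal M_{a,b}$. For a solution $F$ of \eqref{system}, define
$$\Lambda_F(\tilde g)=[F,\Phi(\tilde g)]-2\mathcal F(\tilde g).$$
By \eqref{green}, its derivative at $g$ vanishes on all of $\mathcal S$. So its second derivative along any curve through $g$ with velocity $h$ is $D^2\Lambda_F(h,h)$. At a static metric the solution $F$ is not unique, and the second order necessary condition takes the following form.

\begin{proposition}\label{necessary}
Let $n\geq3$ and $(\kappa,\tau)\neq(0,0)$, and assume that every nonzero element of $K$ changes sign. Suppose that $g$ is critical and that $\frac{d^2}{dt^2}\big|_{t=0}\mathcal F(g_t)\geq0$ for all curves through $g$ in $\mathcal M_{a,b}$. Then for each $h\in Z$ there is a solution $F\geq0$ of \eqref{system} with $D^2\Lambda_F(h,h)\leq0$.
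\end{proposition}

\begin{proof}
By Theorem \ref{A} there is a solution $V$, and $V\notin K$. Let $\hat K=K\oplus\mathbb RV$ and let $s\in\hat K^*$ be the coefficient of $V$. The solutions of \eqref{system} are the $F\in\hat K$ with $s(F)=1$. Extend $Q$ to a map with values in $\hat K^*$ by
$$\hat Q(z,w)(F)=[F,D^2\Phi_g(z,w)]-2s(F)D^2\mathcal F_g(z,w),$$
and put $e_0=\hat Q(h,h)$.

Suppose the conclusion fails. Then every nonzero $F\in\hat K$ with $s(F)\geq0$ is negative somewhere or has $e_0(F)>0$. By compactness, there are distinct interior points $p_1,\dots,p_m$ such that, with $e_j=e_{p_j}$ for $j\geq1$, every such $F$ has $e_j(F)>0$ for some $j\geq0$. Adding points, we may assume \eqref{span}. By the Farkas lemma, $s$ is a nonnegative combination of $e_0,\dots,e_m$. Add to it a small multiple of the combination given by \eqref{span} for $\xi=0$. We obtain $y_0\geq0$ and $y_1,\dots,y_m>0$ such that $\sum_jy_je_j$ vanishes on $K$ and is positive on $V$.

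Take $w_j^i$ from Lemma \ref{osc} and set $z^i(x)=x_0h+\sum_{j\geq1}x_jw_j^i$. The form $D^2\mathcal F_g$ involves no derivatives, and $w_j^i\to0$ uniformly. Hence $\hat Q(z^i(x),z^i(x))$ converges coefficientwise to $\sum_{j\geq0}x_j^2e_j$. At $x_j=\sqrt{y_j}$, the restriction of this limit to $K$ vanishes and is a submersion, while its value on $V$ is positive. As in Proposition \ref{sum}, for large $i$ we find a regular zero $z=z^i(x)$ with $D^2\Lambda_V(z,z)>0$. Along the curve given by Lemma \ref{integrate}, $\Phi$ is constant. So the second derivative of $\mathcal F$ along it is $-\frac12D^2\Lambda_V(z,z)<0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
Here $a=\kappa=0$ and $b=c$. Let $\tau\in\{1,-1\}$. By Theorem \ref{A}, system \eqref{system} has a solution $V$. Every solution is harmonic with $V_\nu=\beta V+\tau$, and so
\begin{equation}\label{mean}
\beta\int_\Sigma V=-\tau\Area(\Sigma,g).
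\end{equation}
Thus $c\neq0$. If $V$ vanished on an open subset of $\Sigma$, then \eqref{jacobi} would give $c\tau=0$. So $V(\Pi-\beta g)=0$ implies $\Pi=\beta g$, and \eqref{hyp} holds.

The function $u=V+\tau/\beta$ is harmonic with $u_\nu=\beta u$. If $c<0$, then $u=0$, so $V$ is a nonzero constant and $\Ric=0$.

Let $c>0$, and rescale so that $\beta=1$ and $b=n-1$. Each $U\in K$ has $\int_\Sigma U=\int_\Sigma U_\nu=0$. By Lemma \ref{basic}(b), the nonzero elements of $K$ change sign. It suffices to prove that $\Ric=0$ whenever, for one of the two values of $\tau$, the second derivative of $\mathcal F=\tau\Area$ is nonnegative along all curves through $g$ in $\mathcal M_{0,c}$.

In that situation Proposition \ref{necessary} provides a nonnegative solution, so $\tau=-1$ by \eqref{mean}. Then $V=1+u$, and on $\Sigma$ we have $V_\nu=u$ and $\int_\Sigma u=0$. Let $g_t$ be the curve of Lemma \ref{move} and put $\hat g_t=(1+t)^{-2}g_t$. This rescaling multiplies the mean curvature by $1+t$ and the area by $(1+t)^{-b}$. Writing $|\Sigma|=\Area(\Sigma,g)$, Lemma \ref{move} gives for $g_t$
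\begin{gather*}
H'=-b,\qquad H''=b(Y+2),\\
\Area'=b|\Sigma|,\qquad\Area''=b(b-1)|\Sigma|+bn\int_\Sigma u^2 .
\end{gather*}
Consequently, $\hat g_t$ satisfies
$$R=O(t^3),\qquad H'=0,\qquad H''=bY,\qquad\Area''=bn\int_\Sigma u^2 .$$
In particular its velocity $h$ lies in $Z$. By \eqref{bdry} we have $VE(\nu,\nu)=-\Delta_\Sigma u-bu$, and therefore
$$\int_\Sigma Y=\int_\Sigma\big(|\nabla^\Sigma u|^2-bu^2\big)-\int_\Sigma\big(|\nabla^\Sigma u|^2+u^2\big)=-n\int_\Sigma u^2 .$$
Let $F$ be any solution of \eqref{system}, so that $F_\nu=F-1$. Using \eqref{ident}, we obtain
$$D^2\Lambda_F(h,h)=2b\int_\Sigma FY+2bn\int_\Sigma u^2=2b\int_\Sigma F_\nu Y=2b\int_MFV^2|\Ric|^2 .$$
By Proposition \ref{necessary}, this is nonpositive for some solution $F\geq0$. The functions $F$ and $V$ are nonzero solutions of \eqref{hess}, so neither vanishes on an open set. Hence $\Ric=0$.
\end{proof}

\section{Appendix}

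\begin{proof}[Proof of Lemma \ref{osc}]
We use the standard second variation of the scalar curvature (see \cite{FM}), in the form
\begin{equation}\label{D2R}
\begin{split}
D^2R_g(v,v)={}&-\tfrac12|\nabla v|^2+\nabla_iv_{jl}\nabla^jv^{il}-\tfrac12|\nabla\tr v|^2\\
&+\Div(v*\nabla v)+\Rm*v*v,
\end{split}
\end{equation}
where $*$ denotes linear combinations of contractions.

Fix an interior point $p$. Near $p$ choose a smooth function $\phi$ with $|\nabla\phi|=1$. As $n\geq3$, we can also choose orthonormal $1$-forms $\theta_1,\theta_2$ orthogonal to $d\phi$. Let $\chi$ be a smooth function supported in a small interior ball about $p$, with $\int_M\chi^2=2$. Put
$$\sigma=\chi(\theta_1\otimes\theta_1-\theta_2\otimes\theta_2),\qquad\rho=-\frac{(\Div\sigma)(\nabla\phi)}{n-1},$$
and, for large $\lambda$,
$$v=\lambda^{-1}\sin(\lambda\phi)\,\sigma+\lambda^{-2}\rho\cos(\lambda\phi)\,g .$$
In what follows the implied constants may depend on $\chi$, but not on $\lambda$, $F$ or $h$.

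We have $\tr\sigma=0$ and $\sigma(\nabla\phi,\cdot)=0$. So the only terms of $DR_g(v)$ without a negative power of $\lambda$ are $\cos(\lambda\phi)(\Div\sigma)(\nabla\phi)$ and $(n-1)\rho\cos(\lambda\phi)$, and these cancel. Hence $DR_g(v)$ is $O(\lambda^{-1})$ in $C^0$ and $O(1)$ in $C^1$. By interpolation it is $O(\lambda^{-1/2})$ in $C^{0,1/2}$. Also $DH_g(v)=0$. Lemma \ref{linear}(a) gives $r\in\mathcal S$ such that
$$w=v-r\in Z,\qquad\|r\|_{C^2}=O(\lambda^{-1/2}).$$

The map $D^2\Phi_g$ is a bilinear differential operator of total order two. Since $v$ has compact support in the interior, we can integrate all derivatives off $v$. This gives
\begin{align*}
|[F,D^2\Phi_g(v,h)]|&\leq C\|F\|_{C^2}\|v\|_{C^0}\|h\|_{C^2},\\
|[F,D^2\Phi_g(r,h)]|&\leq C\|F\|_{C^0}\|r\|_{C^2}\|h\|_{C^2}.
\end{align*}
In particular $[F,D^2\Phi_g(w,h)]=O(\lambda^{-1/2})\|F\|_{C^2}\|h\|_{C^2}$.

Next, $\nabla v=\cos(\lambda\phi)\,d\phi\otimes\sigma+O(\lambda^{-1})$. So the second and third terms of \eqref{D2R} are $O(\lambda^{-1})$, and the first is $-\chi^2\cos^2(\lambda\phi)+O(\lambda^{-1})$. An integration by parts shows that $\int_MF\chi^2\cos(2\lambda\phi)$ and $\int_MF\Div(v*\nabla v)$ are $O(\lambda^{-1})\|F\|_{C^1}$. Together with the bounds above, this yields
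$$[F,D^2\Phi_g(w,w)]=-\frac12\int_MF\chi^2+O(\lambda^{-1/2})\|F\|_{C^2}.$$

Carry out this construction in disjoint balls about $p_1,\dots,p_m$. The tensors $v$ belonging to different points have disjoint supports, so the mixed terms are $O(\lambda^{-1/2})\|F\|_{C^2}$. For the $i$-th member of the sequence, first take balls of radius less than $1/i$. Then take $\lambda$ so large that $\|w\|_{C^0}$ and all the factors $O(\lambda^{-1/2})$ above are less than $1/i$. The resulting tensors have the stated limits.
\end{proof}

\end{document}
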